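\documentclass[amssymb,amsmath,aps,prb]{revtex4}

\begin{document}
\title{Vortex pinning at finite vacancy concentration in 2D easy-plane magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A single spin vacancy attracts a vortex of a two-dimensional easy-plane magnet
and binds it with an energy of at most a few exchange constants. A real sample
contains a finite concentration of vacancies. We determine the least energy of
a vortex in the classical anisotropic Heisenberg model on a randomly diluted
square lattice, for every dilution short of the percolation threshold and with
no assumption on the spin profile. We prove that in a disc of radius $L$ this
energy is almost surely $\pi\rho J\ln[2L/(\xi\ln L)]+o(1)$, where $\rho J$ is
the spin stiffness and $\xi$ is the correlation length of the vacancy clusters.
The vortex is trapped by rare cracks of vacancies, and its pinning energy grows
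without bound, as $\pi\rho J\ln\ln L$.
\end{abstract}
\maketitle

The two-dimensional anisotropic Heisenberg model describes layered magnets
whose spins prefer a plane, and it shares its vortices with superfluid films
and Josephson arrays. In all these systems it matters whether a vortex moves
freely or is held by defects of the material. In magnets a common defect is a
nonmagnetic ion. Trapping by such ions has been proposed as a test of whether
vortex motion causes the central peak of the dynamical structure
factor~\cite{PMLCC}. The basic quantity in this discussion is the energy that a
vortex gains by being trapped.

In this letter we compute that energy when the vacancies have a finite
concentration. Each site of a square lattice of unit spacing is occupied
independently with probability $p$. We take $p_c<p<1$, where $p_c$ is the site
percolation threshold. A bond is \emph{open} if both its ends are occupied and
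\emph{closed} otherwise. Classical spins
$\vec S=(\cos\theta\cos\phi,\cos\theta\sin\phi,\sin\theta)$, with
$|\theta|\le\pi/2$, interact through
\begin{equation}\label{H}
H=J\sum_{\langle ij\rangle\ {\rm open}}
\big(1-S^x_iS^x_j-S^y_iS^y_j-\lambda S^z_iS^z_j\big),\qquad 0\le\lambda<1 .
\end{equation}
The XY magnet is the case $\lambda=0$. We force a vortex into the sample by
fixing $\theta=0$ and $\phi=\arg x$ at all sites with $|x|\ge L$. The sum runs
over the bonds with an end in the disc $|x|<L$, and $E_L$ denotes its minimum
over all the remaining spins.

Earlier calculations concern one or two vacancies. A first continuum treatment
gave a repulsion~\cite{MPP}. Pereira, M\'ol, Leonel, Coura and
Costa~\cite{PMLCC} then observed attraction and trapping in simulations. By
assuming an undeformed vortex they obtained the potential
$(\pi J/2)\ln(1-r^{-2})$ and a well of depth $4.48J$. Numerical relaxation by
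Wysin~\cite{W1} gave a depth of $3.178J$ at $\lambda=0$ and $0.232J$ at
$\lambda=0.99$. Kapikranian and Holovatch~\cite{KH} derived an inverse-square
attraction on the lattice in the Villain approximation, and two holes were
treated in the continuum~\cite{TWO}. At finite concentration there are Monte
Carlo data~\cite{W2} and estimates based on circular holes~\cite{JJA}. Rigorous
work gives the leading logarithm of the vortex energy in periodic
media~\cite{ABCDP} and the survival of the low-temperature phase under
dilution~\cite{DG}. We know of no earlier determination of $E_L$.

Two constants of the diluted lattice enter the answer. The first is the
effective conductivity $\rho$ of the open bonds. It is the limit of the mean of
$n^{-2}\min\sum_{\rm open}(\nabla h)^2$, taken over functions $h$ on a square
of side $n$ that equal $x_1$ on its boundary. To define the second, let a
\emph{path} be a self-avoiding sequence of sites whose steps join nearest or
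diagonal neighbors. A \emph{hole} is a cluster of vacancies connected by such
steps. If $G(x)$ is the probability that $0$ and $x$ belong to one hole, then
\begin{equation}\label{xi}
\xi^{-1}=\liminf_{|x|\to\infty}\,-|x|^{-1}\ln G(x).
\end{equation}
For $p>p_c$ the holes are subcritical and $G$ decays
exponentially~\cite{KES,AB}, so $0<\xi<\infty$.

Vortices live on \emph{faces}. A face is either a plaquette with four occupied
corners or the union of all plaquettes touching one hole. Give arbitrary angles
to the vacant sites, and let $\varphi_e\in[-\pi,\pi]$ be the increment of $\phi$
along the oriented bond $e$. The \emph{charge} $q_f$ of a face $f$ is the sum of
the circulations of $\varphi$ around its plaquettes, divided by $2\pi$. It is an
integer, closed bonds cancel from it, and $\sum_fq_f=1$.

Our main result is that, for almost every arrangement of the vacancies,
\begin{equation}\label{main}
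E_L=\pi\rho J\,\ln\frac{2L}{\xi\ln L}+o(1)\qquad(L\to\infty).
\end{equation}
Thus the core radius $0.24$ of the pure XY lattice~\cite{PMLCC} is replaced by
$\frac12\xi\ln L$, whatever the value of $\lambda$. For comparison, let $E_L^0$
be the infimum of $H$ when the only charged face is the one containing the point
$(\frac12,\frac12)$. We show that almost surely $E_L^0=\pi\rho J\ln L+O(1)$. The
pinning energy is therefore
\begin{equation}\label{pin}
E_L^0-E_L=\pi\rho J\ln\ln L+O(1).
\end{equation}
We also locate the trap. For each $\delta>0$ and all large $L$, every ground
state has a charged face that lies within a distance $(\ln L)^C$ of a system of
cracks. These are disjoint paths whose end-to-end distances add up to at least
$(2-\delta)\xi\ln L$ and which contain at most $\delta\ln L$ occupied sites.

The origin of Eq.~(\ref{main}) is simple. The longest crack among $L^2$ sites
has length about $2\xi\ln L$, and a straight crack acts as a core whose radius
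is a quarter of its length. The longest crack plays a similar part in the
breakdown of random fuse networks~\cite{DBL}. The work lies in showing that no
other arrangement of vacancies and charges does better. We first control rare
cracks and the conductance of finite cells, then build a trial state, and
finally prove a matching lower bound. From now on $J=1$. We fix a small accuracy
$\delta>0$, and the positive constants $C$ and $c$ depend only on $p$, $\lambda$
and $\delta$.

We begin with the cracks. For a path let $D$ be its end-to-end distance and $t$
its number of occupied sites. Put $\mu=1/[(1+\delta)\xi]$. There is a constant
$\Lambda_0\ge1$ such that, for any finite set $W$ and any $k,M\ge0$,
\begin{equation}\label{budget}
P\Big\{\sum(D-\Lambda_0t-k)\ge M\text{ for some disjoint paths starting in }W\Big\}
\le\exp\big(-\mu M+C|W|e^{-\mu k}\big).
\end{equation}
To see this, let $\tilde G(x)$ be the probability that $0$ and $x$ are joined by
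a path whose interior sites are vacant. By Eq.~(\ref{xi}),
$G_\mu=\sum_x\tilde G(x)e^{\mu|x|}$ is finite. Mark the ends and the occupied
sites of each path. This cuts it into $t+1$ pieces, possibly trivial, and all
pieces use disjoint sets of vacancies. By the van den Berg--Kesten
inequality~\cite{GRI}, the probability of given marks is at most the product of
the factors $\tilde G$. Weight this product by $e^{\mu(D-\Lambda_0t-k)}$ and sum
over the marks of one path. The result is at most
$|W|e^{-\mu k}\sum_tG_\mu^{t+1}e^{-\mu\Lambda_0t}\le C|W|e^{-\mu k}$ if
$\Lambda_0$ is large. The sum over unordered families exponentiates this bound,
and Markov's inequality gives Eq.~(\ref{budget}).

In particular, except with probability $Ce^{-cR}$, every path crossing the
annulus between two concentric squares $B_R$ and $B_{2R}$ has at least $cR$
occupied sites. By planar duality~\cite{KES}, the annulus then contains $cR$
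disjoint circuits of open bonds.

We next need a rate at which the conductance of a finite cell approaches $\rho$.
Such rates are known for bond percolation~\cite{AD}. We derive one for site
dilution, using subadditivity as in that work, a variance bound in the manner of
Gloria and Otto~\cite{GO}, and the hole-filling argument of Widman~\cite{WID}.

Give open bonds the conductance $a_e=1$ and closed bonds the conductance
$a_e=\epsilon\le\frac12$. Plaquettes are the sites of the dual lattice. The dual
bond $e^*$, which is $e$ turned by $90^\circ$, receives the conductance $1/a_e$.
A \emph{cell} $Q$ is one square of the grid of side $n$ on either lattice. We
omit the bonds of its top and right sides, so that the cells partition the
bonds. Let $Y_Q$ be the $\mathbb R^2$-valued function that is harmonic for these
conductances and equals $x$ on $\partial Q$. By the maximum principle it takes
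values in $Q$. For cells of the original and of the dual lattice, respectively,
set
\[
A(Q)=n^{-2}\sum_{e\in Q}a_e\,\nabla Y_Q\otimes\nabla Y_Q,\qquad
A^*(Q)=n^{-2}\sum_{e^*\in Q}a_e^{-1}\,\nabla Y_Q\otimes\nabla Y_Q .
\]
These matrices give the least energy per unit area for linear boundary values.
Each is therefore at most its average over the subcells of a subdivision. By
symmetry their means are scalars $\alpha_n$ and $\beta_n$, which converge to
their infima $\alpha(\epsilon)$ and $\beta(\epsilon)$. Exchanging two infima
shows that $\alpha(\epsilon)\downarrow\rho$ as $\epsilon\downarrow0$. If $h=x_1$
and $u=x_2$ on the boundary, summation by parts gives
$\sum\nabla h(e)\nabla u(e^*)=n^2+O(n)$. The Cauchy--Schwarz inequality then
yields $\alpha\beta\ge1$. We claim that, conversely, there is an integer
$K\ge32$ such that
\begin{equation}\label{prod}
\alpha_n\beta_n\le1+C\epsilon\qquad\text{whenever }n\ge\epsilon^{-K}.
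\end{equation}

To prove Eq.~(\ref{prod}), repeat an $n\times n$ sample periodically. Let
$h=x_1+\chi$ be harmonic, with $\chi$ periodic and of zero mean. The current
$a\nabla h$ has a spatial mean $(\sigma,\sigma')$, and the energy per period is
$\sigma n^2$, with $\epsilon\le\sigma\le1$. Write $\bar\sigma=\mathbb E\sigma$,
and note that $\mathbb E\sigma'=0$ by reflection. The conjugate function is
defined by $\nabla u(e^*)=a_e\nabla h(e)$. It has the form
$u=\sigma x_2-\sigma'x_1+\psi$, with $\psi$ periodic and of zero mean, and its
dual energy is also $\sigma n^2$.

Let ${\cal E}(R)$ be the energy of $h$ in $B_R$. By the maximum principle, on
every open circuit of $B_{2R}\setminus B_R$ the function $h$ varies by at least
its oscillation on $B_R$. Summing over $cR$ disjoint circuits and applying
Cauchy--Schwarz gives
$({\rm osc}_{B_R}h)^2\le C[{\cal E}(2R)-{\cal E}(R)]$. Since $a\le1$,
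Caccioppoli's inequality gives ${\cal E}(R/2)\le C({\rm osc}_{B_R}h)^2$. Hence
${\cal E}(R/2)\le(1-c){\cal E}(2R)$, uniformly in $\epsilon$. Iterate from
$R=n/5$ down to $\sqrt n$ around every site. For some $\kappa>0$ we obtain
\[
\max|\nabla h|^2\le Cn^{2-2\kappa}/\epsilon ,
\]
except with probability $Cn^3e^{-c\sqrt n}$. The bound $n^2/\epsilon$ always
holds.

Now consider $\Psi=n^{-2}\sum(g_e+a_eg'_e)\nabla h(e)$, with fixed weights
$|g|,|g'|\le1$. Let $\omega$ be the periodic solution of
${\rm div}(a\nabla\omega)={\rm div}(g+ag')$, so that
$\sum|\nabla\omega|^2\le Cn^2/\epsilon^2$. If resampling one site changes $a,h$
into $\tilde a,\tilde h$, then $\Psi$ changes by exactly
\[
n^{-2}\sum_e(\tilde a_e-a_e)\,\nabla\tilde h(e)\,[g'_e-\nabla\omega(e)] ,
\]
a sum over four bonds. The Efron--Stein inequality therefore gives
${\rm Var}\,\Psi\le C\epsilon^{-3}n^{-2\kappa}$. This applies to $\sigma$, to
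$\sigma'$, and to the nonconstant Fourier coefficients of $\nabla\chi$ and
$\nabla\psi$, whose means vanish by translation invariance. The sum of
$|q|^{-2}$ over nonzero wave vectors is at most $Cn^2\ln n$. Parseval's identity
thus yields
\[
\mathbb E\sum_{x\in Q}\big[\chi^2+(u-\bar\sigma x_2)^2\big]\le C\epsilon^{-3}n^{4-\kappa}.
\]
Take a cutoff $\eta$ that vanishes near $\partial Q$ and rises to $1$ over a
distance $n^{1-\kappa/4}$. Use $x_1+\eta\chi$ and
$\bar\sigma x_2+\eta(u-\bar\sigma x_2)$ as trial functions in the two cell
problems. The triangle inequality shows that both $\sqrt{\alpha_n}$ and
$\bar\sigma\sqrt{\beta_n}$ are at most
$\sqrt{\bar\sigma}+C\epsilon^{-2}n^{-\kappa/8}$. Since $\bar\sigma\ge\epsilon$,
Eq.~(\ref{prod}) follows for $K\ge32/\kappa$. Together with $\alpha\beta\ge1$,
it gives $\alpha_n\le(1+C\epsilon)\alpha$ and $\beta_n\le(1+C\epsilon)\beta$ for
$n\ge\epsilon^{-K}$, and also $\beta(\epsilon)\uparrow1/\rho$.

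To remove $\epsilon$ we flatten $Y_Q$ on the faces. Let $Q$ be a dual cell that
meets only faces of diameter at most $Ck$. Let $T$ be a map with
$|T(x)-x|\le Ck$ on the faces that meet $\partial Q$. Set $T_Q=T$ on those
faces. On every other face of $Q$, let $T_Q$ equal the value of $Y_Q$ at one
chosen plaquette of that face. Each plaquette is linked to the chosen one, or to
$\partial Q$, by at most $Ck^2$ dual bonds of conductance $1/\epsilon$ inside
its face. A face has at most $Ck^2$ plaquettes, and those meeting $\partial Q$
have at most $Ckn$ in all. Hence, for a unit vector $v$,
\begin{equation}\label{flat}
\sum_{x\in Q}|v\cdot(T_Q-Y_Q)|^2\le Ck^4\epsilon\,n^2\,v\cdot A^*v+Ck^3n .
\end{equation}
The same bound holds for the gradient of the difference.

Apply this first with $T(x)=x$, $k=\epsilon^{-1/8}$ and
$n=\lceil\epsilon^{-K}\rceil$. The condition on the faces fails with probability
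at most $Cn^2e^{-ck}$, and on that event we use the linear trial function.
Otherwise we use $v\cdot T_Q$. Its gradient vanishes across all closed bonds
except $Ckn$ of them, where it is at most $1$. For the network with parameter
$\epsilon/2$ this gives $\beta(\epsilon/2)\le(1+C\epsilon^{1/4})\beta(\epsilon)$.
Iteration shows that $\rho>0$ and $\alpha(\epsilon)\le\rho+C\epsilon^{1/4}$.

From here on $k$ is a large power of $2$, and
\[
\epsilon=k^{-8},\qquad n=k^{16K}.
\]
Call a cell \emph{regular} if $A\le\rho+C_0k^{-2}$, or, for a dual cell, if
$A^*\le\rho^{-1}+C_0k^{-2}$. Divide it into $n$ subcells of side
$\epsilon^{-K}$. Their matrices have entries bounded by $C/\epsilon$ and form
four families, each consisting of independent matrices. For large $C_0$,
subadditivity and Hoeffding's inequality give
\begin{equation}\label{reg}
P\{Q\text{ is not regular}\}\le Ce^{-c\sqrt n}.
\end{equation}
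In a regular dual cell that can be flattened, Eq.~(\ref{flat}) gives
\begin{equation}\label{cell}
\sum_{e^*\in Q}(v\cdot\nabla T_Q)^2\le(\rho^{-1}+Ck^{-2})\,n^2|v|^2 .
\end{equation}

We can now list the properties of a typical sample. Let
$\ell=\lceil\ln L\rceil$. We use two cell sizes, one with $n_1\asymp\ell^{1/100}$
and one with $k_2\asymp\ell^2$. Put $w_2=n_2^2$ and $R_*=w_2\ell^{10}$. A
\emph{window} is a square of side $R_*\ell^{10}$ centered at a site with
$|x|\le2e^\ell$. Except with probability $Ce^{-c\ell}$, the following statements
hold.

(i) In the square $B_{e^{3\ell}}$, all holes have diameter at most $C\ell$, all
paths have $D-\Lambda_0t\le k_2$, and all $n_2$-cells are regular.

(ii) Every window contains at most $\ell$ irregular $n_1$-cells, and every family
of disjoint paths in it satisfies
\begin{equation}\label{win}
\sum(D-\Lambda_0t-k_1)\le(2+3\delta)\xi\ell .
\end{equation}

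(iii) The disc $|x|\le e^{\ell-1}/\ell$ contains a vacant path with at most
$C\ell$ sites and $D\ge(2-4\delta)\xi\ell$.

Statements (i) and (ii) follow from Eqs.~(\ref{xi}), (\ref{budget}) and
(\ref{reg}) by a union bound, since there are $Ce^{2\ell}$ windows. For the
count of irregular cells, note that $\ell/8$ given independent cells are all
irregular with probability at most $(Ce^{-c\sqrt{n_1}})^{\ell/8}$, while a window
has only $\ell^C$ cells. For (iii), choose $x_0$ and a finite box inside which
$0$ and $x_0$ are joined by vacancies with probability at least
$e^{-(1+\delta)|x_0|/\xi}$. By the Harris inequality~\cite{GRI}, a chain of
$\lfloor(2-3\delta)\xi\ell/|x_0|\rfloor$ translates of this event has
probability at least $e^{-(2-\delta)\ell}$. The disc offers $ce^{2\ell}/\ell^4$
independent trials. By the Borel--Cantelli lemma, (i)--(iii) hold almost surely
for all large $L$.

For the upper bound, place the vortex on the path of (iii). In complex notation
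let its ends be $z_0\pm b$, so that $D=2|b|$. Take $\theta=0$ and
\[
\phi=\arg\big(\zeta+\sqrt{\zeta^2-b^2}\big),\qquad \zeta=z-z_0 .
\]
The branch cut runs along the path, which no open bond meets. Whatever the shape
of the path, $|\nabla\phi|^2=|\zeta^2-b^2|^{-1}$. Since $|z_0|\le L/\ell$, we can
interpolate smoothly to $\arg z$ over $L/2\le|z|\le3L/4$ at a cost $o(1)$.
Integration in elliptic coordinates gives
$\frac12\int_{|z|<L}|\nabla\phi|^2=\pi\ln(4L/D)+o(1)$.

Tile the disc with $n_2$-cells, and subdivide those within $w_2$ of $z_0$ into
$n_1$-cells. Consider a regular cell that lies in the disc, misses the path, and
is at a distance $d\ge\ell^{1/2}$ from its ends. There we replace $\phi$ by
$\phi\circ Y_Q$, which changes nothing on $\partial Q$. Because
$|\nabla^2\phi|\le C|\nabla\phi|/d$, the energy of this cell is at most
\[
\tfrac12\big(\rho+Ck^{-2}+Cn/d\big)\int_Q|\nabla\phi|^2 .
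\]
The integral of $|\nabla\phi|^2$ is $O(\ln\ell)$ over the small cells and
$O(\ell)$ over the large ones, so the error terms add up to $o(1)$. The
uncorrected cells also contribute $o(1)$. Those near the ends of the path carry
$O(\ell^{-1/2})$, and those on the circle $|z|=L$ carry $O(n_2/L)$. The rest have
total area at most $C\ell n_1^2$, and $|\nabla\phi|^2\le C\ell^{-3/2}$ on them.
Therefore
\begin{equation}\label{upper}
E_L\le\pi\rho\ln\frac{4L}{(2-4\delta)\xi\ell}+o(1).
\end{equation}

The same correction can be applied to $\arg z$ on the $n_2$-cells in
$L+2\le|z|\le2L^2$. It extends any configuration of the disc to the plane,
without creating charges, since the new bond angles are $O(n_2/L)$. Out to a
radius $L'\le2L^2$ the added energy is at most
\begin{equation}\label{ext}
\pi\rho\ln(L'/L)+o(1).
\end{equation}

The lower bound uses a stream function produced by a growth process. The process
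adapts the vortex-ball method of Jerrard and Sandier~\cite{JER,SAN}, with
logarithmic capacity in place of radius. By a \emph{continuum} $X$ we mean a
compact connected set, not a point, together with everything it encloses. Let
$\Gamma(X)$ be its logarithmic capacity and $g_X$ its exterior Green function,
so that $g_X=\ln(|z|/\Gamma)+o(1)$ at infinity. We use three classical
facts~\cite{POM}. First, ${\rm diam}\,X\le4\Gamma(X)$. Second, by Schiffer's
theorem~\cite{SCH}, $\Gamma(X\cup X')\le\Gamma(X)+\Gamma(X')$ whenever the two
continua meet. Third, Koebe's growth theorem gives
${\rm dist}(z,X)\ge4\Gamma\sinh^2(g_X(z)/2)$. If $X^w$ denotes the
$w$-neighborhood of $X$, the last fact implies
\begin{equation}\label{koebe}
g_X(z)\le\sqrt{{\rm dist}(z,X)/\Gamma},\qquad
\Gamma(X^w)\le\Gamma+\sqrt{\Gamma w}+w .
\end{equation}

Start from finitely many continua of total capacity at most $\Phi_0$, containing
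integer charges with a nonzero sum. Merge any that meet. Choose a continuum $X$
with nonzero total charge and dilate it through the sets $\{g_X\le s\}$, whose
capacity is $e^s\Gamma(X)$. When it touches another continuum, merge again and
choose again. Let $X_s$ be the set being dilated at the total time $s$, with
charge $q_s$ and capacity $\Gamma_s$. Define $\Phi$ by $d\Phi=\Gamma_s\,ds$,
starting from $\Phi_0$, and stop when $\Phi$ reaches a prescribed value $\Phi_1$.
By Schiffer's theorem the total capacity never exceeds $\Phi$. Set
\[
U(z)=\int{\rm sgn}(q_s)\,{\bf 1}_{X_s}(z)\,\frac{\Gamma_s}{\Phi}\,ds,\qquad
\tau=\ln\frac{\Phi_1}{\Phi_0}=\int\frac{\Gamma_s}{\Phi}\,ds .
\]
The function $U$ is constant on each initial continuum and vanishes outside the
sets $X_s$. With the first sum running over the charges, it satisfies
\begin{equation}\label{U}
\sum_fq_fU(f)\ge\tau,\qquad \int|\nabla U|^2\le2\pi\tau,\qquad
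|U(z)-U(z')|\le C\sqrt{|z-z'|/\Phi_0}\,.
\end{equation}
The first inequality holds because $|q_s|\ge1$. For the second, successive
dilations sweep disjoint rings, and the flux of $\nabla g_X$ through a level
line is $2\pi$. The integral thus equals $2\pi\int(\Gamma_s/\Phi)^2ds$, and
$\Gamma_s\le\Phi$.

For the third, consider the times at which $X_s$ contains $z$ but not $z'$. The
corresponding sets increase. Their Green function at $z'$ falls at unit rate
during dilation and does not rise at a merger. By Eq.~(\ref{koebe}), the time
spent with $2^j\le\Gamma_s/\Phi_0<2^{j+1}$ is at most
$(2^{-j}|z-z'|/\Phi_0)^{1/2}$. During that time
$\Gamma_s/\Phi\le\min(1,2^{j+1})$. Summing over all integers $j$ gives
\begin{equation}\label{sep}
\int{\bf 1}\{z\in X_s,\ z'\notin X_s\}\,d\ln\Phi\le C\sqrt{|z-z'|/\Phi_0}\,,
\end{equation}
which proves the claim.

We now turn $U$ into a bound on the lattice energy. For an open bond put
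$\nu=\cos\theta_i\cos\theta_j$. Since $\sin\theta_i\sin\theta_j\le1-\nu$, its
energy obeys
\[
H_e\ge\nu(1-\cos\varphi_e)+(1-\nu)(1-\lambda)\ge\min(1-\cos\varphi_e,\,1-\lambda).
\]
Hence $H_e\ge c\varphi_e^2$ and $H_e\ge\frac12\varphi_e^2-C\varphi_e^4$. These two
bounds imply $H_e\ge y\varphi_e-\frac12y^2-Cy^4$ for every real $y$, because
$y\varphi_e>H_e$ requires $|\varphi_e|\le C|y|$. Let $u$ be a finitely supported
function on plaquettes that is constant on faces. Taking $y=\rho\nabla u(e^*)$
and summing by parts, we find
\begin{equation}\label{dual}
\sum_{e:\,\nabla u(e^*)\ne0}H_e\ \ge\ 2\pi\rho\sum_fq_fu(f)
-\frac{\rho^2}2\big(1+C\max|\nabla u|^2\big)\sum(\nabla u)^2 .
\end{equation}

To construct $u$, fix a cell size $(k,n)$, a square $W$, and a family ${\cal F}$
of paths, which may be empty. Put $\Lambda=\Lambda_0/\delta$. Suppose that, for
some $r\ge k$,
\begin{equation}\label{slow}
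D-\Lambda t\le r\quad\text{for every path in $W$ that avoids ${\cal F}$}.
\end{equation}
Take $w\ge n^2$ with $w/r$ large. Grow $U$, with $\Phi_0\ge k^2$, from continua
that cover the $5w$-neighborhoods of ${\cal F}$ and of a set of charged faces
with nonzero total charge. We require that $U$ vanish within $5w$ of all other
charged faces and of the exterior of $W$.

For a site $x$ of $W$ that is not on ${\cal F}$, define
\[
T_j(x)=\min\,[\,y_j+2\Lambda t\,],\qquad j=1,2,
\]
where the minimum is over the paths in $W$ that start at $x$ and avoid
${\cal F}$, and $y$ is the other end. On a plaquette let $T_j$ be the least of
its values at the four corners. If a corner is on ${\cal F}$ or outside $W$, let
$T$ be the center of the plaquette instead. By Eq.~(\ref{slow}),
$|T(x)-x|\le Cr$. Adding one site to a path shows that $T_j$ differs by at most
$2\Lambda$ between neighbors, and that its value at a vacancy does not exceed
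its value at any neighbor. Away from ${\cal F}$ and $\partial W$, therefore,
$|\nabla T|\le C$ and $T$ is constant on faces.

Call a path in $W$ that avoids ${\cal F}$ a \emph{shortcut} if
$D-2\Lambda t>2k$. Call a dual cell \emph{clean} if it is regular and no shortcut
starts within distance $2$ of it. Let ${\cal A}$ be the total area of the other
cells in $W$. In a clean cell farther than $w$ from ${\cal F}$ and $\partial W$,
we have $|T(x)-x|\le Ck$, and the faces have diameter at most $Ck$. There we
replace $T$ by its flattened version $T_Q$, which alters no other cell. Finally,
let $\bar U$ be $U$ mollified over a radius $w$, and set $u=\bar U\circ T$.

We have $u(x)=U(x)$ whenever $U$ is constant within $2w$ of $x$. So $u$ is
constant on faces, equals $U$ on the charged ones, and has zero gradient in the
cells within $w$ of ${\cal F}$ or $\partial W$. Equation~(\ref{U}) gives
$|\nabla\bar U|^2\le C/(w\Phi_0)$. The unclean cells thus contribute at most
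$C{\cal A}/(w\Phi_0)$ to $\sum(\nabla u)^2$. Also
$\max|\nabla u|^2\le Cn^2/(w\Phi_0)\le Ck^{-2}$.

For a clean cell let $I_Q$ be the mean of $|\nabla U|^2$ on the concentric disc
of radius $2w$. Near $Q$ we have $|\nabla\bar U|\le C\sqrt{I_Q}$ and
$|\nabla^2\bar U|\le C\sqrt{I_Q}/w$. Taylor's formula and Eq.~(\ref{cell}) give
\[
\sum_{e^*\in Q}(\nabla u)^2\le(\rho^{-1}+Ck^{-2})\int_Q|\nabla\bar U|^2+Cn^3I_Q/w .
\]
Mollification does not increase the Dirichlet integral, and
$\sum_Qn^2I_Q\le C\int|\nabla U|^2$. Inserting these estimates and Eq.~(\ref{U})
into Eq.~(\ref{dual}), we arrive at
\begin{equation}\label{transfer}
\sum_{e:\,\nabla u(e^*)\ne0}H_e\ \ge\ (\pi\rho-Ck^{-2})\ln\frac{\Phi_1}{\Phi_0}
-\frac{C{\cal A}}{w\Phi_0}\,.
\end{equation}

We apply Eq.~(\ref{transfer}) twice to a ground state, extended to the plane as
above. Its energy within radius $2L^2$ is at most $C\ell$. A charged face of
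diameter $d$ has at most $Cd^2$ boundary bonds, and their angles add up to at
least $2\pi$ in absolute value. These bonds therefore carry an energy of at
least $c/d^2$. By (i) there are at most $C\ell^3$ charged faces. Link two of them
when their distance is below $10R_*$. One of the resulting groups has nonzero
total charge, and it lies, with its $10R_*$-neighborhood, in a window $W$.

The first application takes place in $W$, with the cells of size $n_1$. Let
$F(r)$ be the maximum of $\sum(D-\Lambda t-r)$ over families of disjoint paths
in $W$. By Eq.~(\ref{win}), $0\le F(r)\le C\ell$ for $r\ge k_1$. If a maximizing
family has $N$ paths, then $F(r/2)-F(r)\ge Nr/2$. Summing over the powers of $2$
between $n_1^2$ and $n_1^3$, we find one value $r$ for which
$Nr\le C\ell/\ln\ell$. Let ${\cal F}$ be the maximizing family at this $r$, and
put $w=r\sqrt{\ln\ell}$. Then $Nw=o(\ell)$.

Maximality has three consequences. First, adding a path cannot raise the sum, so
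Eq.~(\ref{slow}) holds. In particular, a face near the group either lies within
$r+3$ of ${\cal F}$ or has diameter at most $r+3$. Second, removing a path cannot
raise the sum, so $\Lambda_0t\le\delta D$ for every path of ${\cal F}$. Writing
${\cal D}=\sum_{\cal F}D$, we obtain from Eq.~(\ref{win})
\begin{equation}\label{span}
(1-\delta){\cal D}\le(2+3\delta)\xi\ell+o(\ell).
\end{equation}
Third, cutting a path in two cannot raise the sum. If a path of ${\cal F}$ has
ends $x,y$ and consecutive sites $z,z'$, then $|x-z|+|z'-y|\le D+r$. Its
$6w$-neighborhood therefore lies in the ellipse with foci $x,y$ and major axis
$D+13w$. The capacity of an ellipse is the mean of its semiaxes, here at most
$D/4+C\sqrt{Dw}+Cw$. Since $Nw=o(\ell)$, the ellipses have total capacity at most
${\cal D}/4+o(\ell)$.

Let $N'$ be the number of faces of the group that do not lie within $r+3$ of
${\cal F}$. Cover each of them by a disc of radius $6w$. We grow $U$ from these
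discs and the ellipses, counting only the charges of the group, with
\[
\Phi_0={\cal D}/4+\delta\ell+6wN',\qquad \Phi_1=R_* .
\]
Every dilated set contains a face of the group and has diameter at most $4R_*$.
Hence $U$ vanishes near all other charges and near $\partial W$, as required.

It remains to bound ${\cal A}$. Irregular cells contribute at most $\ell n_1^2$.
A shortcut remains one when it is cut at its farthest point from the start, and
it then lies in the disc of radius $D$ about the start. Its definition gives
$D-\Lambda t-k_1>D/2$, so $D<2r$ by Eq.~(\ref{slow}). By Vitali's lemma we can
select disjoint discs of this kind whose triples cover all starting points. The
selected shortcuts are disjoint, so $\sum D\le C\ell$ by Eq.~(\ref{win}). Thus
\[
{\cal A}\le\ell n_1^2+C\sum(D+n_1)^2\le Cr\ell .
\]
The last term of Eq.~(\ref{transfer}) is $O(r/w)=o(1)$, and
$k_1^{-2}\ln R_*=o(1)$. The first application therefore accounts for an energy of
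at least $\pi\rho\ln(R_*/\Phi_0)-o(1)$.

It does not use the boundary bonds of the $N'$ small faces, which carry at least
$cN'/r^2$. Since $wr^2=o(\ell)$, this exceeds the loss
$6\pi\rho wN'/(\delta\ell)$ caused by the last term of $\Phi_0$. The two
contributions together are at least
\begin{equation}\label{near}
\pi\rho\ln\frac{R_*}{{\cal D}/4+\delta\ell}-o(1).
\end{equation}

The second application uses the cells of size $n_2$, with $W=B_{e^{3\ell}}$,
${\cal F}$ empty, $r=k_2$ and $w=w_2$. By (i) all cells are clean. We start from
the $5w_2$-neighborhoods of all charged faces and of the final continua of the
first stage that contain a dilated set. The bonds used now are therefore
distinct from those counted in Eq.~(\ref{near}). There are $m\le C\ell^3$ initial
continua, all within $|z|\le2L$. By Eq.~(\ref{koebe}) their total capacity is at
most $R_*(1+o(1))$, which we take as the starting value of $\Phi$. We stop at
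$\Phi=L^2$.

To locate the support of $U$, mark a point in each initial continuum. As long as
several continua remain, the dilated one contains one marked point and omits
another. Apply Eq.~(\ref{sep}) to these pairs, from the moment when $\Phi$
reaches $\Phi'=Cm^4L$. It shows that $\ln\Phi$ increases by at most
$Cm^2\sqrt{L/\Phi'}\le1$ before a single continuum $X$ is left. This continuum
lies in a disc $|z|\le R'$ with $R'\le Cm^4L$, so
$g_X(z)\ge\ln[(|z|-R')/\Gamma(X)]$ outside that disc. All its later dilations
stay within the radius $L^2+R'=L^2(1+o(1))$.

Since $k_2^{-2}\ell=o(1)$, Eq.~(\ref{transfer}) now accounts for a further energy
$\pi\rho\ln(L^2/R_*)-o(1)$. We add Eq.~(\ref{near}) and subtract the energy
(\ref{ext}) of the extension, which leaves
\begin{equation}\label{lower}
E_L\ge\pi\rho\ln\frac{L}{{\cal D}/4+\delta\ell}-o(1).
\end{equation}
Equations~(\ref{upper}), (\ref{span}) and (\ref{lower}) prove Eq.~(\ref{main})
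on letting $\delta\to0$ along a sequence. Comparing Eq.~(\ref{lower}) with
Eq.~(\ref{upper}) also gives
${\cal D}\ge(2-4\delta)\xi\ell-4\delta\ell-o(\ell)$. The paths of ${\cal F}$
contain at most $\delta{\cal D}$ occupied sites and share a window with a charged
face. After renaming $\delta$, they are the cracks announced below
Eq.~(\ref{pin}).

Finally we estimate $E_L^0$. For $k=2^j$, with its cell size $n$, put $w=n^2$ and
$R_j=n^4$. The ratio $R_{j+1}/R_j$ is constant. By Eqs.~(\ref{budget}) and
(\ref{reg}) and the Borel--Cantelli lemma, almost surely for all large $j$ the
square $B_{2R_{j+1}}$ contains only regular $n$-cells and no path with
$D-\Lambda_0t>k$. Suppose that only the central face is charged. Apply
Eq.~(\ref{transfer}) with ${\cal F}$ empty and $r=k$ to a centered disc growing
from radius $R_j+5w$ to $R_{j+1}-5w$. The annulus $R_j<|x|<R_{j+1}$ then carries
at least $\pi\rho\ln(R_{j+1}/R_j)-C4^{-j}$.

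Conversely, take the polar angle about $(\frac12,\frac12)$, interpolated to
$\arg x$ near the boundary. Correct it by $Y_Q$ on the $n$-cells inside each such
annulus, as in the proof of Eq.~(\ref{upper}). This creates no charge and attains
the same energy up to $C4^{-j}$. The errors are summable, and the inner disc and
the outermost annuli contribute $O(1)$. Hence $E_L^0=\pi\rho\ln L+O(1)$, which
proves Eq.~(\ref{pin}).

In summary, we have obtained the least energy of a vortex in a randomly diluted
easy-plane magnet up to an error that vanishes with the size of the sample. The
result holds for the full nonlinear lattice Hamiltonian, for every anisotropy
$0\le\lambda<1$ and for every $p_c<p<1$. It confirms trapping by vacancies
without the assumption of an undeformed vortex. It also shows that the finite
well of a single vacancy does not set the pinning energy of a large sample.
However small the concentration, the deepest traps are cracks, and their depth
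grows as $\pi\rho J\ln\ln L$. This growth is very slow, and we have not estimated
the size at which the asymptotic form sets in. The result concerns static
energies. How the cracks affect vortex motion and the central peak remains open.

\begin{thebibliography}{99}
\bibitem{PMLCC} A. R. Pereira, L. A. S. M\'ol, S. A. Leonel, P. Z. Coura, and
B. V. Costa, \emph{Vortex behavior near a spin vacancy in 2D XY-magnets},
arXiv:cond-mat/0307245.
\bibitem{MPP} L. A. S. M\'ol, A. R. Pereira, and A. S. T. Pires, Phys. Rev. B
{\bf 66}, 052415 (2002).
\bibitem{W1} G. M. Wysin, Phys. Rev. B {\bf 68}, 184411 (2003).
\bibitem{KH} O. Kapikranian and Yu. Holovatch, \emph{Spin vortices and
vacancies: interactions and pinning on a square lattice}, arXiv:1003.2534.
\bibitem{TWO} \emph{Diluted planar ferromagnets: nonlinear excitations on a
non-simply connected manifold}, arXiv:cond-mat/0406573.
\bibitem{W2} G. M. Wysin, \emph{Vacancy effects in an easy-plane Heisenberg
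model: reduction of $T_c$ and doubly-charged vortices}, arXiv:cond-mat/0411205.
\bibitem{JJA} \emph{Vortex dynamics in dilute two-dimensional Josephson junction
arrays}, arXiv:cond-mat/0406420.
\bibitem{ABCDP} R. Alicandro, A. Braides, M. Cicalese, L. De Luca, and
A. Piatnitski, \emph{Topological singularities in periodic media:
Ginzburg-Landau and core-radius approaches}, arXiv:2012.12559.
\bibitem{DG} P. Dario and C. Garban, \emph{Phase transitions for the XY model in
non-uniformly elliptic and Poisson-Voronoi environments}, arXiv preprint (2023).
\bibitem{KES} H. Kesten, \emph{Percolation Theory for Mathematicians}
(Birkh\"auser, Boston, 1982).
\bibitem{AB} M. Aizenman and D. J. Barsky, Commun. Math. Phys. {\bf 108}, 489
(1987); M. V. Menshikov, Soviet Math. Dokl. {\bf 33}, 856 (1986).
\bibitem{DBL} P. M. Duxbury, P. D. Beale, and P. L. Leath, Phys. Rev. Lett.
{\bf 57}, 1052 (1986).
\bibitem{GRI} G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, Berlin, 1999).
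\bibitem{AD} S. Armstrong and P. Dario, Commun. Pure Appl. Math. {\bf 71}, 1717
(2018).
\bibitem{GO} A. Gloria and F. Otto, Ann. Probab. {\bf 39}, 779 (2011).
\bibitem{WID} K.-O. Widman, Manuscripta Math. {\bf 5}, 299 (1971).
\bibitem{JER} R. L. Jerrard, SIAM J. Math. Anal. {\bf 30}, 721 (1999).
\bibitem{SAN} E. Sandier, J. Funct. Anal. {\bf 152}, 379 (1998).
\bibitem{POM} Ch. Pommerenke, \emph{Univalent Functions} (Vandenhoeck \&
Ruprecht, G\"ottingen, 1975).
\bibitem{SCH} M. Schiffer, \emph{On the subadditivity of the transfinite
diameter}, Proc. Cambridge Philos. Soc. {\bf 37}, 373 (1941).
\end{thebibliography}
\end{document}
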